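\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\O}{\mathcal O}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\title{Boundedness of Calabi--Yau Varieties Polarized by Subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Birkar proved that Calabi--Yau varieties carrying a big divisor of bounded volume are birationally bounded. We show that, for Calabi--Yau varieties that are neither fibered nor decomposable, the divisor can be replaced by a covering family of subvarieties of any dimension. Only their degree with respect to an ample class of volume one has to be bounded. For threefolds of any Picard number, one curve of bounded normalized degree suffices, provided that it moves and sweeps out a non-exceptional surface.
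\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\paragraph{Convention.} The ground field is $\C$.

Boundedness theorems for Calabi--Yau varieties usually start from an integral divisor of bounded volume. This is the case for the absolute results of Birkar \cite{Bir23}, Martinelli--Schreieder--Tasin \cite{MST20} and Wilson \cite{Wil21}. It is also the case for the relative results of Jiang--Jiao--Zhu \cite{JJZ25} and H.~Zhu \cite{Zhu26}. The main problem is to produce such a divisor. Engel--Filipazzi--Greer--Mauri--Svaldi \cite{EFGMS25} solved it for fibered threefolds. Without a fibration, Hodge numbers of threefolds are now known to be bounded \cite{Xu26,HLS26}, but this gives no polarization. In this paper we construct the divisor from subvarieties of arbitrary codimension.

\begin{defn}
A \emph{Calabi--Yau variety} is a $\Q$-factorial terminal projective variety $X$ with $K_X\sim0$. We call $X$
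\begin{itemize}
\item \emph{fibered} if it has an effective divisor $D$ with $0<\kappa(D)<\dim X$;
\item \emph{decomposable} if there are a birational contraction $X\dashrightarrow\bar X$ to a normal projective variety and a quasi-\'etale cover of $\bar X$ which is birational to an abelian variety, or to a product of two positive-dimensional canonical varieties with trivial canonical divisor.
\end{itemize}
A \emph{Calabi--Yau threefold} is in addition smooth, with $h^1(\O_X)=0$.
\end{defn}

\begin{defn}
Let $L$ be an ample $\Q$-divisor on a projective variety $X$ of dimension $d$. The \emph{normalized degree} of an $e$-dimensional cycle $W$ is
\[
\delta_L(W):=\frac{L^e\cdot W}{(L^d)^{e/d}}.
\]
It does not change when $L$ is rescaled.
\end{defn}

\begin{thm}[Main theorem]\label{main}
Let $d\geq2$ and $v>0$. There is a number $c=c(d,v)$ with the following property. Let $X$ be a Calabi--Yau variety of dimension $d$ that is neither fibered nor decomposable, and let $L$ be ample. Suppose that a very general point of $X$ lies on a subvariety $W$ with
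\[
0<\dim W<d\qquad\text{and}\qquad\delta_L(W)\leq v.
\]
Then $X$ has a big effective integral divisor $D$ with $\delta_L(D)\leq c$ and $\vol(D)\leq c^d$. In particular, these varieties are bounded in codimension one.
\end{thm}

The theorem applies to all simply connected irreducible Calabi--Yau and hyperk\"ahler manifolds of Picard number one. Some exclusion is needed: products and elliptic K3 surfaces give unbounded families covered by subvarieties of bounded normalized degree. For threefolds no exclusion is needed, and the curves need not cover $X$.

\begin{thm}[Threefolds]\label{three}
Fix $v>0$. Consider the Calabi--Yau threefolds $X$ having an ample divisor $L$ and an irreducible curve $C$ such that
\begin{itemize}
\item $(L\cdot C)^3\leq v^3L^3$, and
\item $C$ moves in a one-parameter family sweeping out a surface $G$ with $\kappa(X,G)>0$.
\end{itemize}
These threefolds are bounded up to flops.
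\end{thm}

Conversely, complete intersection curves in a bounded family satisfy these conditions. So Yau's boundedness conjecture, up to flops, is equivalent to the existence of such a curve on some minimal model of each Calabi--Yau threefold, with a uniform $v$. We do not prove that such a curve always exists.

If the Picard number is one, then $\kappa(X,G)>0$ automatically. We obtain a finiteness statement of Clemens type, valid in every genus and without a genericity assumption on $X$.

\begin{cor}\label{clemens}
For every $v>0$ there is $N_0$ with the following property. Let $X$ be a Calabi--Yau threefold of Picard number one whose ample generator has degree $N\geq N_0$. Then $X$ contains only finitely many irreducible curves of degree at most $vN^{1/3}$.
\end{cor}

The polarization on the fibers in \cite{Zhu26} can be replaced in the same way.

\begin{cor}\label{fibrations}
Fix $n,v,u,\epsilon>0$. Let $f:X\to Z$ be a fibration from an $\epsilon$-lc projective variety of dimension $n$, with $K_X\sim_\Q f^*N$. Let $H$ be very ample on $Z$, with $H^{\dim Z}\leq u$ and $H-N$ pseudo-effective. Suppose that a very general fiber is a simply connected irreducible Calabi--Yau or hyperk\"ahler manifold of Picard number one, covered by proper positive-dimensional subvarieties of normalized degree at most $v$. Then $X$ is birationally bounded.
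\end{cor}

When $W$ is a divisor, Theorem~\ref{main} reduces at once to \cite{Bir23}. In higher codimension one would like to sweep out a divisor by chains of members of the family, as in Campana's algebraicity criterion \cite{Cam81}. The degree of that divisor depends on how many members pass through a general point, and the hypothesis does not control this number.

We work instead on a power $X^r$. Since $K_X$ is trivial, Wronskians are sections of powers of $L$ alone. A Wronskian at $r$ points is very singular along every $W^r$. Further Wronskians show that all the $W^r$ lie in one proper subvariety $V\subset X^r$ whose degree and canonical class are bounded. We then cut $V$ down to a fiber of its Iitaka fibration. Either a divisor of bounded degree appears on $X$, as an image or as a branch divisor, or $V$ is a product of generically finite correspondences. The latter cannot contain all the $W^r$.

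The chain of multiplicity loci in Proposition~\ref{locus} is the gap argument of Ein--K\"uchle--Lazarsfeld \cite{EKL95}, with Wronskians in place of differential operators. Estimates on powers of a Calabi--Yau variety with a polarization of volume about one come from OpenAI's work on the index conjecture \cite{OAI26}; see also \cite{HLS26,Xu26}. The proof uses three results from 2026 preprints: good minimal models, effective Iitaka fibrations, and \cite[Lemma~3.2]{HLS26}. They are stated in Theorem~\ref{inputs}.

\section{Preliminary Results}
\subsection{Notation and conventions}
\begin{enumerate}
\item Subvarieties are closed and irreducible. We write $V^\nu$ for the normalization and $\tilde V$ for a resolution, and put $\kappa(V)=\kappa(\tilde V)$.
\item Pullbacks of divisors are often denoted by the same letter.
\item A set of varieties is \emph{bounded in codimension one} if each member is isomorphic in codimension one to a fiber of a fixed projective family of finite type.
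\item A canonical variety with trivial canonical divisor is \emph{irreducible} if it is a nonabelian factor in the sense of \cite{HP19}. In particular, it has dimension at least two, and its algebra of reflexive forms is generated by a volume form or by a symplectic form.
\end{enumerate}

\subsection{External results}
\begin{thm}\label{inputs}
The following statements hold.
\begin{enumerate}
\item[(a)] A projective klt pair with pseudo-effective log canonical divisor has a good minimal model. This is due to OpenAI and to Hu, Ji and Liu; see \cite[\S1]{HLS26}.
\item[(b)] For each $n$ there is $m>0$ such that $|mK_V|$ is nonempty and defines the Iitaka fibration, for every smooth projective $V$ of dimension at most $n$ with $\kappa(V)\geq0$ \cite{OAI26}, \cite[Theorem~1.1]{HLS26}.
\item[(c)] For each $d\geq 2$ there is $C_d$ with the following property. Let $X$ be canonical and projective of dimension $d$, with $K_X\sim_\Q0$, and let $L$ be ample. If the Seshadri constant of $L$ at a very general point is less than $(L^d)^{1/d}/C_d$, then $X$ has a nontrivial rational fibration whose very general fiber is not of general type \cite[Lemma~3.2 and (4)]{HLS26}.
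\item[(d)] A projective klt variety with $K\sim_\Q0$ has a quasi-\'etale cover $T\times\prod_jY_j$, with $T$ abelian and each $Y_j$ irreducible \cite[Theorem~1.5]{HP19}. Reflexive forms on a klt variety extend to every resolution \cite{GKKP11}.
\item[(e)] Let $V$ be an lc center of a projective pair $(Y,\Delta)$, where $\Delta\geq0$ and the pair need only be lc at the generic point of $V$. Then $(K_Y+\Delta)|_{V^\nu}$ is the sum of $K_{V^\nu}$, an effective divisor, and the pushforward of a nef divisor from a birational model \cite[Theorem~1.1]{FH23}.
\end{enumerate}
\end{thm}

\begin{lem}\label{big}
Calabi--Yau varieties of dimension $d$ with a big integral divisor $D$ of bounded volume are bounded in codimension one. Moreover, $\vol(D)\leq\delta_L(D)^d$ for every ample $L$.
\end{lem}
\begin{proof}
By \cite[Corollary~1.4]{Bir23}, $|mD|$ is birational for some $m=m(d)$. Its moving part $M$ is big, of bounded volume. The minimal model of $M$ is isomorphic to $X$ in codimension one, and it is bounded by \cite[Corollary~1.6]{Bir23}. The last assertion is the Khovanskii--Teissier inequality.
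\end{proof}

\subsection{Seshadri constants}
Let $A$ be an ample $\Q$-divisor on a projective variety $Y$ of dimension $n$, and let $\varepsilon>0$ be rational. The smooth points $y$ with Seshadri constant $\varepsilon(A;y)>\varepsilon$ form an open set. At such a point, $kA$ generates $\varepsilon k$-jets for all large divisible $k$, and
\begin{equation}\label{lower}
A^{\dim\Phi}\cdot\Phi\geq\varepsilon^{\dim\Phi}\quad\text{for every subvariety }\Phi\ni y.
\end{equation}
On a product, the Seshadri constant of a sum of pullbacks is at least the minimum of those on the factors.

Suppose that this open set is nonempty, and let $q$ be a positive integer. The Seshadri constant of $\O_{\mathbb P^n}(1)$ at $q^n$ very general points is $1/q$. By the inequality of Ro\'e--Ross \cite{RR09}, that of $A$ at $q^n$ very general points exceeds $\varepsilon/q$. Thus, for large divisible $k$,
\begin{equation}\label{multi}
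kA\text{ generates $(\varepsilon k/q)$-jets simultaneously at $q^n$ general points.}
\end{equation}

\begin{lem}\label{generic}
Let $X$ be a Calabi--Yau variety of dimension $d$ that is neither fibered nor decomposable.
\begin{enumerate}
\item There is $\varepsilon_0=\varepsilon_0(d)>0$ such that every ample $L$ with $L^d\geq1$ has $\varepsilon(L;x)>\varepsilon_0$ at a very general point $x$.
\item Every prime divisor through a very general point of $X$ is big.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Resolve a nontrivial rational fibration by $\mu:\tilde X\to X$, with very general fiber $\Phi$. Let $M$ be the pullback of a general hyperplane section of the base. Since $\mu_*M$ moves, it is big. Write $\mu^*\mu_*M=M+E$ with $E\geq0$ exceptional. Then $E|_\Phi$ is big. As $X$ is terminal, $K_{\tilde X}$ is represented by an effective divisor containing every exceptional divisor. Hence $K_\Phi$ is big. Now apply Theorem~\ref{inputs}(c).

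(2) Theorem~\ref{inputs}(d) and indecomposability give $h^1(\O_X)=0$. So each numerical class contains at most one prime divisor with $\kappa=0$, and there are only countably many of them. All other prime divisors are big.
\end{proof}

\subsection{Wronskians}
Let $Y$ be normal and projective of dimension $n$, with $K_Y\sim0$. Let $M$ be a line bundle, let $\ell\geq0$, and put $N=\binom{\ell+n}{n}$. On $Y_{\rm reg}$, the determinant of the bundle of $\ell$-jets of $M$ is the product of $M^N$ with a power of $\omega_Y$. It is therefore isomorphic to $M^N$. So sections $s_1,\dots,s_{rN}$ of $M$ define a section
\[
w=\det\bigl(\partial^\alpha s_j(y_i)\bigr)_{(i,\alpha),\,j}\in H^0\bigl(Y^r,M^N\boxtimes\dots\boxtimes M^N\bigr),
\qquad 1\leq i\leq r,\quad|\alpha|\leq\ell.
\]
It extends over the singular locus by normality. Up to a scalar, $w$ depends only on the span of the $s_j$. It is nonzero at a smooth point $(y_1,\dots,y_r)$ exactly when the $s_j$ generate $\ell$-jets simultaneously at the $y_i$. When $r=1$, expanding the determinant at a smooth point $y$ gives
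\begin{equation}\label{order}
\mult_yw\geq\sum_j\mult_ys_j-\sum_{|\alpha|\leq\ell}|\alpha|.
\end{equation}

\section{Proof of the Main Theorem}
In Sections~\ref{s:tame}--\ref{s:divisor}, $X$ is a Calabi--Yau variety of dimension $d$ that is neither fibered nor decomposable, and $L$ is an ample $\Q$-divisor with $1\leq L^d\leq2$. Fix a rational number $0<\varepsilon\leq\min(1,\varepsilon_0)$ and put
\[
U=\{x\in X_{\rm reg}:\varepsilon(L;x)>\varepsilon\}\neq\emptyset.
\]
For $r\geq1$, let $p_i:X^r\to X$ be the projections, and set
\[
n=rd,\qquad A=p_1^*L+\dots+p_r^*L.
\]
The Seshadri constant of $A$ exceeds $\varepsilon$ on $U^r$. A quantity is \emph{bounded} if it is bounded in terms of $d,r,\varepsilon$ and the constants in the hypotheses.

\subsection{Tame subvarieties}\label{s:tame}
\begin{defn}
Let $c>0$ be rational. A subvariety $V\subset X^r$ is \emph{$c$-tame} if it meets $U^r$, satisfies $A^{\dim V}\cdot V\leq c$, and
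\[
K_{V^\nu}+\Theta\sim_\Q cA
\]
for some effective $\Q$-divisor $\Theta$ on $V^\nu$. It is \emph{tame} if it is $c$-tame for a bounded $c$.
\end{defn}

\begin{lem}\label{project}
If $V$ is tame and $G=p_i(V)$, then $L^{\dim G}\cdot G$ is bounded.
\end{lem}
\begin{proof}
Let $h=\dim V$ and $g=\dim G$. A general fiber of $V\to G$ meets $U^r$, and $A-p_i^*L$ is nef. So \eqref{lower} gives
\[
A^h\cdot V\geq(p_i^*L)^g\cdot A^{h-g}\cdot V\geq\varepsilon^{h-g}L^g\cdot G.\qedhere
\]
\end{proof}

\begin{prop}[Multiplicity loci]\label{locus}
Fix $\mu>0$. Let $Z\subset X^r$ be a subvariety meeting $U^r$. Suppose that an effective $D\sim_\Q A$ has $\mult_ZD\geq\mu$. Then $Z$ lies in a tame subvariety $V\neq X^r$.
\end{prop}
\begin{proof}
\step{Step 1: finding a gap.}
We may assume that $\mu$ is rational and $\mu\leq\varepsilon$. Put
\[
\mu_i=\mu/(8n)^i,\qquad S_i=\{y\in U^r:\mult_yD\geq\mu_i\}.
\]
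Choose irreducible components $V_i$ of $S_i$ with $Z\cap U^r\subset V_0\subset\dots\subset V_n$. All have dimension less than $n$, so $V_i=V_{i+1}$ for some $i<n$. Let $V$ be the closure of this component.

\step{Step 2: isolating $V$.}
Let $y\in U^r\setminus S_{i+1}$. Take $k$ large and divisible, let $\sigma\in H^0(kA)$ have divisor $kD$, and put $\ell=2n\mu_{i+1}k$. Both $kA$ and $2kA$ generate $\ell$-jets at $y$. Let $b=\mult_y\sigma$, so that $b\leq\ell/2n$. In the space of $\ell$-jets at $y$, which has dimension $N=\binom{\ell+n}{n}$, the multiples of $\sigma$ form a subspace of dimension
\[
\binom{\ell-b+n}{n}\geq\Bigl(1-\frac{nb}{\ell}\Bigr)N\geq\frac N2.
\]
Hence there are $s_1,\dots,s_N\in H^0(2kA)$ whose jets at $y$ form a basis, and at least half of which are divisible by $\sigma$. Let $w$ be their Wronskian on the variety $X^r$, and put $D_y=\dv(w)/2kN$. Then $D_y\sim_\Q A$ and $y\notin\Supp D_y$. By \eqref{order},
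\[
\mult_VD_y\geq\frac{(N/2)k\mu_i-N\ell}{2kN}=\frac{\mu_i}4-n\mu_{i+1}=\frac{\mu_i}8=:\mu'.
\]
By Noetherianity, finitely many $D_y$ have no common point in $U^r\setminus S_{i+1}$. For a new divisible $k$, the corresponding divisors $kD_y$ span a linear system $\mathfrak d\subset|kA|$. The subvariety $V$ is an irreducible component of its base locus, and all its members have multiplicity at least $k\mu'$ along $V$.

\step{Step 3: bounding the degree.}
Let $h$ be the codimension of $V$. Put $\Gamma_0=X^r$. For $1\leq j\leq h$, intersect $\Gamma_{j-1}$ with a general member of $\mathfrak d$, and let $\Gamma_j$ be the part of the resulting cycle whose components contain $V$. The intersection is proper: the components of $\Gamma_{j-1}$ strictly contain $V$, so they are not in the base locus. Inductively, $\Gamma_j$ has degree at most $k^jA^n$ and multiplicity at least $(k\mu')^j$ along $V$. For $j=h$ we get
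\[
A^{\dim V}\cdot V\leq A^n/\mu'^h.
\]
This is bounded, because $A^n\leq2^rn!$.

\step{Step 4: bounding the canonical class.}
At the generic point of $V$, the base ideal of $\mathfrak d$ is primary to the maximal ideal. Its lc threshold $t$ there is at most $h/k\mu'$. Let $\Delta$ be $t$ times the average of many general members of $\mathfrak d$. Then $V$ is an lc center of $(X^r,\Delta)$, and $\Delta\sim_\Q\lambda A$ with $\lambda\leq n/\mu'$. By Theorem~\ref{inputs}(e), $(\lambda+1)A-K_{V^\nu}$ is big. So it is $\Q$-linearly equivalent to an effective divisor.
\end{proof}

\begin{lem}[Cutting]\label{cut}
Let $V$ be $c$-tame. Let $\Lambda\subset\C(V)$ be a finite-dimensional subspace with $\C\subsetneq\Lambda$. Suppose that a $\Q$-divisor $P\sim_\Q cA$ on $V^\nu$ satisfies $P+\dv g\geq0$ for all nonzero $g\in\Lambda$. For general $g$, let $V'\subset V$ be the image of a component of $\dv g$ that moves with $g$. Then $V'$ is tame, and the restrictions of $P$ and $\Lambda$ to $V'^\nu$ satisfy the same inequalities.
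\end{lem}
\begin{proof}
Call the component $S$. It meets $U^r$, maps birationally to $V'$, and is not contained in $\Supp(\Theta+P)$. This gives the last assertion. By Bertini's theorem, $P+\dv g=S+P'$ with $P'\geq0$ and $S\not\subset\Supp P'$. So $V'$ has degree at most $c^2$, and
\[
K_{V^\nu}+S+(\Theta+P')\sim_\Q2cA.
\]
Restrict this to $S^\nu$. The different of an effective divisor is effective \cite[Proposition~4.5]{Kol13}, so $V'$ is tame.
\end{proof}

\subsection{Producing a divisor from a tame subvariety}
\begin{prop}\label{structure}
Let $V\subsetneq X^r$ be tame, with $p_i(V)=X$ for every $i$. Then one of the following holds:
\begin{enumerate}
\item $X$ has a big effective integral divisor $D$ with $L^{d-1}\cdot D$ bounded;
\item for some $i\neq i'$, the image of $(p_i,p_{i'}):V\to X\times X$ has dimension $d$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Omega$ be a volume form on $X$, and write $\Omega_i=p_i^*\Omega$.

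\step{Step 1: cutting down to an Iitaka fiber.}
Since $X$ is not uniruled, a rational curve through a very general point of $V$ would be contracted by every $p_i$. So $V$ is not uniruled. By \cite{BDPP13} and Theorem~\ref{inputs}(a), $\kappa:=\kappa(V)\geq0$.

Take $m$ from Theorem~\ref{inputs}(b). Divide the sections of $mK_{\tilde V}$ by one nonzero section to obtain $\Lambda\subset\C(V)$. Let $P$ be the sum of $m\Theta$ and the divisor of that section on $V^\nu$. Apply Lemma~\ref{cut} $\kappa$ times, with very general choices and enlarging $c$ as needed. We get tame subvarieties
\[
V=V_0\supset V_1\supset\dots\supset V_\kappa=F.
\]
Each is a divisor through a very general point of the preceding one, and $F$ is birational to a very general Iitaka fiber. In particular $\kappa(F)=0$.

Suppose that $p_i(V_j)=X$ but $p_i(V_{j+1})\neq X$. At a general point of $V_j$ the fiber of $p_i$ has dimension $\dim V_j-d$. So $p_i(V_{j+1})$ is a divisor through a very general point of $X$. It is big by Lemma~\ref{generic} and of bounded degree by Lemma~\ref{project}, and (1) holds. We may thus assume that $p_i(F)=X$ for all $i$.

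\step{Step 2: factoring the projections.}
Let $F'$ be a terminal good minimal model of $\tilde F$, so that $K_{F'}\sim_\Q0$. Let
\[
F''=T\times Y_1\times\dots\times Y_s\longrightarrow F'
\]
be the cover in Theorem~\ref{inputs}(d). Each $\Omega_i$ is a reflexive form on $F''$. It can be written as $\sum_a\theta_a\wedge\xi_a$, where the $\theta_a$ are constant forms on $T$ and the $\xi_a$ are the nonzero monomials in the generating forms of the $Y_j$.

At a general point, the kernel of $\Omega_i$ is the tangent space to the fiber of $p_i$. By the expression above, it is invariant under the product of the special linear or symplectic groups of the tangent spaces of the $Y_j$. It is therefore the sum of some of these tangent spaces and a subspace of the tangent space of $T$. This subspace is the common kernel of the $\theta_a$, so it is constant. As the fibers are algebraic, it is tangent to an abelian subvariety $T_i$. Thus $p_i$ factors through a generically finite dominant map
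\[
F_i:=T/T_i\times\prod_{j\in J_i}Y_j\dashrightarrow X.
\]

\step{Step 3: bounding the branch divisor.}
Suppose that some $F_i$ is not a single factor $Y_j$. We prove (1). Put $f=\dim F$.

The Galois closure of $F''\to F'$ is quasi-\'etale. Let $\pi:\hat F\to F^\nu$ be the normalization of $F^\nu$ in its function field. Take the Stein factorizations of $p_i$:
\[
\hat F\xrightarrow{\ q\ }\hat X\to X,\qquad F^\nu\to X'\to X.
\]
The field $\C(\hat X)$ is the algebraic closure of $\C(X)$ in $\C(\hat F)$. It is preserved by the Galois group of $\pi$, so $\hat X\to X'$ is Galois. Let $\beta=\deg\pi$ and $\gamma=\deg(\hat X/X')$. Let $R$ be the ramification divisor of $\hat X\to X$, and let $B\subset X$ be the reduced branch divisor.

Over each component of $B$ there is a prime divisor of $\hat X$ with ramification index at least two. Its Galois conjugates over $X'$ have the same index. Summing their contributions gives
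\begin{equation}\label{b1}
L^{d-1}\cdot R\geq\tfrac\gamma2\,L^{d-1}\cdot B.
\end{equation}
A general fiber of $q$ maps with degree $\beta/\gamma$ onto a general fiber of $F^\nu\to X'$. By \eqref{lower}, its $A$-degree $\varphi$ satisfies
\begin{equation}\label{b2}
\varphi\geq\varepsilon^{f-d}\beta/\gamma.
\end{equation}

By Step~2 there is a reflexive form $\eta$ on $F''$ such that $\Omega_i\wedge\eta$ is a nonzero top form. Both factors are regular on the smooth locus of $\hat F$, by the extension theorem in Theorem~\ref{inputs}(d). So the divisor of $\Omega_i\wedge\eta$ on $\hat F$ is effective. Over the generic points of $R$, where $q$ is flat, it is at least $q^*R$. Hence
\begin{equation}\label{b3}
A^{f-1}\cdot K_{\hat F}\geq(p_i^*L)^{d-1}\cdot A^{f-d}\cdot K_{\hat F}\geq\varphi\,L^{d-1}\cdot R.
\end{equation}

For an upper bound, let $E\sim mK_{F^\nu}$ be the pushforward of the unique member of $|mK_{\tilde F}|$. It is an effective integral divisor. Since $F'$ is terminal, $E$ contains every prime divisor of $F^\nu$ that is exceptional over $F'$. These are the only divisors over which $\pi$ can ramify. So the ramification divisor of $\pi$ is at most $\pi^*E$, and
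\begin{equation}\label{b4}
A^{f-1}\cdot K_{\hat F}\leq\beta(1+m)\,A^{f-1}\cdot K_{F^\nu}.
\end{equation}
Combining \eqref{b1}--\eqref{b4}, the unknown degrees $\beta$ and $\gamma$ cancel:
\[
L^{d-1}\cdot B\leq2(1+m)\,\varepsilon^{d-f}A^{f-1}\cdot K_{F^\nu}.
\]
This is bounded because $F$ is tame.

It remains to see that $B$ is big. Otherwise $\kappa(B)=0$, since $X$ is not fibered. For small $t>0$, a good minimal model $X\dashrightarrow\bar X$ of $(X,tB)$ then contracts every component of $B$. As $\C(F_i)\subset\C(\hat X)$, the normalization of $\bar X$ in $\C(F_i)$ is quasi-\'etale over $\bar X$. It is birational to $F_i$, which is an abelian variety or a nontrivial product. So $X$ is decomposable, a contradiction.

\step{Step 4: rigidity in the remaining case.}
Now suppose that $F_i=Y_{j(i)}$ for every $i$. Since $F''\dashrightarrow F\subset X^r$ is generically finite, $T$ is a point and every $Y_j$ occurs. In particular every $Y_j$ has dimension $d$. Choose indices $i_1,\dots,i_s$ with $j(i_a)=a$. Then
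\[
(p_{i_1},\dots,p_{i_s}):F\to X^s
\]
is generically finite and surjective. If $d$ is odd, all reflexive forms on $F''$ have degree divisible by $d$. If $d$ is even, they all have even degree. In both cases
\[
H^0(\tilde F,\Omega^{d-1}_{\tilde F})=0.
\]

We claim that $V=F$. If not, realize $\tilde F$ as a smooth very general fiber of an Iitaka fibration $\tilde V\to S$, and take a nonzero tangent vector $\xi$ to $S$ at its image. For each $i$, put $i^*=i_{j(i)}$. On $F''$, both $\Omega_i$ and $\Omega_{i^*}$ are multiples of the volume form of $Y_{j(i)}$. So for some constant $c_i$, the holomorphic form $\Omega_i-c_i\Omega_{i^*}$ on $\tilde V$ restricts to zero on $\tilde F$. Contract it with local lifts of $\xi$ and restrict to $\tilde F$. The result does not depend on the lifts, so it is a global holomorphic $(d-1)$-form on $\tilde F$. It therefore vanishes.

At a general point of $\tilde F$, choose the lift $\tilde\xi$ killed by $dp_{i_1},\dots,dp_{i_s}$. Then the contraction of $\Omega_i$ with $\tilde\xi$ restricts to zero on $\tilde F$. Since $dp_i$ is surjective on the tangent space of $\tilde F$, we get $dp_i(\tilde\xi)=0$ for all $i$. This is impossible, because $\tilde V\to X^r$ is an immersion at that point. The claim follows.

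Thus $sd=\dim V<rd$. So $j(i)=j(i')$ for some $i\neq i'$, which gives (2).
\end{proof}

\subsection{A singular divisor on a power of $X$}\label{s:divisor}
\begin{lem}\label{count}
Fix $v>0$. Let $W$ be a very general member of an irreducible family of subvarieties of $X$ of dimension $e$, with $0<e<d$ and $\delta_L(W)\leq v$. Assume that
\begin{enumerate}
\item the family covers $X$; or
\item $X$ is a smooth threefold, $e=1$, and $W$ meets $U$.
\end{enumerate}
Then there is a rational $a=a(d,v,\varepsilon)\geq1$ with the following property. For each rational $0<\tau\leq1$ and all large divisible $k$, the sections $s\in H^0(X,kL)$ with $\mult_Ws\geq\tau k$ form a subspace of codimension at most $a\tau k^d$.
\end{lem}
\begin{proof}
Note that $L^e\cdot W\leq2v$.

(1) Cut down the parameter space and resolve. Then $\tilde W$ is a fiber of a smooth projective family over a smooth base of dimension $d-e$, whose map to $X$ is \'etale at the generic point of $\tilde W$. The conormal bundle of this fiber is trivial. Filtering by the order of vanishing along it bounds the codimension by
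\[
\binom{\tau k+d-e-1}{d-e}h^0(\tilde W,kL)\leq2v\tau^{d-e}k^d+o(k^d).
\]

(2) Let $\nu:\tilde W\to X$ be the normalization, and put $\mathcal E=\nu^*\Omega^1_X$, a bundle of degree zero. We first show that every subbundle $\mathcal K\subset\mathcal E$ satisfies
\begin{equation}\label{slope}
\deg\mathcal K\leq8\,L\cdot W/\varepsilon.
\end{equation}
Let $I$ be the ideal of the graph of $\nu$ in $\tilde W\times X$, so that $I/I^2=\mathcal E$. Let $J\subset I$ be the preimage of $\mathcal K$. Put $\ell=\varepsilon k$ and $\mathfrak a=\sum_{i+2j>\ell}I^iJ^j$. The direct image of $(\O/\mathfrak a)\otimes\O_X(kL)$ on $\tilde W$ is a vector bundle. It is filtered with graded pieces
\[
\operatorname{Sym}^i(\mathcal E/\mathcal K)\otimes\operatorname{Sym}^j\mathcal K\otimes\nu^*\O_X(kL),\qquad i+2j\leq\ell.
\]
Since $I^{\ell+1}\subset\mathfrak a$ and $W$ meets $U$, this bundle is generically generated by $H^0(X,kL)$. So its slope is nonnegative.

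Among the monomials of weighted degree at most $\ell$ in three variables, the mean exponent of a variable of weight one is $\ell/4+o(\ell)$. That of a variable of weight two is $\ell/8+o(\ell)$. The slope is therefore
\[
kL\cdot W-\frac\ell4\deg\mathcal K+\frac\ell8\deg\mathcal K+o(k),
\]
and \eqref{slope} follows.

Let $\mathcal N=\ker(\mathcal E\to\Omega^1_{\tilde W})$, a subbundle of rank two. A section with multiplicity exactly $i$ along $W$ has a nonzero leading term in $H^0(\operatorname{Sym}^i\mathcal N\otimes\nu^*\O_X(kL))$. For $i\leq k$, this bundle has rank $i+1$ and maximal slope at most $18vk/\varepsilon$, by \eqref{slope}. So it has at most $(i+1)(18vk/\varepsilon+1)$ independent sections. Sum over $i<\tau k$.
\end{proof}

\begin{prop}\label{power}
In the situation of Lemma~\ref{count}, there are $r=r(d,v,\varepsilon)\geq2$ and a tame subvariety $V\subsetneq X^r$ that contains $W^r$ for every very general member $W$ of the family.
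\end{prop}
\begin{proof}
Put
\[
\tau=\frac{\varepsilon^d}{2a\,d!},\qquad q=\lceil2\varepsilon/\tau\rceil,\qquad r=q^d.
\]
Take $k$ large and divisible, and put $\ell=\varepsilon k/q$ and $N=\binom{\ell+d}{d}$. Then
\[
\ell\leq\tau k/2,\qquad rN\geq\varepsilon^dk^d/d!=2a\tau k^d.
\]
The codimensions in Lemma~\ref{count} are the same for all very general $W$, so one $k$ works for all of them. By \eqref{multi}, some $rN$-dimensional subspace $\Lambda\subset H^0(X,kL)$ has a nonzero Wronskian $w$ on $X^r$. Put $D=\dv(w)/kN\sim_\Q A$.

Fix a very general $W$. By Lemma~\ref{count}, $\Lambda$ has a basis in which at least $rN/2$ sections have multiplicity at least $\tau k$ along $W$. Compute $w$ in this basis. Every entry in the corresponding columns vanishes along $W^r$ to order at least $\tau k-\ell\geq\tau k/2$. Hence
\[
\mult_{W^r}D\geq r\tau/4.
\]
The divisor $D$ does not depend on $W$. By semicontinuity, the same bound holds along the closure $Z$ of the union of these $W^r$. This set is irreducible and meets $U^r$. Apply Proposition~\ref{locus}.
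\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{main}]
Rescale $L$ so that $1\leq L^d\leq2$. The Hilbert scheme has countably many components, so there is an irreducible covering family of subvarieties $W$ as in the statement. Let $V$ be given by Proposition~\ref{power}. It dominates every factor.

For $i\neq i'$, the image of $V$ in $X\times X$ contains $W\times W$ for every very general $W$. Its fiber over a very general point of $X$ therefore contains some $W$. So this image has dimension greater than $d$, which excludes case (2) of Proposition~\ref{structure}. Case (1) and Lemma~\ref{big} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
\step{Step 1: the fibered case.}
If $X$ is fibered, the moving part of a suitable linear system defines a fibration after flops. Fibered Calabi--Yau threefolds are bounded by \cite[Corollary~1.2]{EFGMS25}. From now on $X$ is not fibered. In particular $G$ is big.

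\step{Step 2: the decomposable case.}
Suppose that $X$ is decomposable. A nontrivial product of dimension three has an elliptic curve as a factor. So $\bar X$ has a Galois quasi-\'etale cover $T$, with group $\Gamma$, and with $h^1(\O_T)>0$. By \cite{Kaw85}, the Albanese map of $T$ is surjective and is an \'etale fiber bundle with connected fibers. It descends to $\bar X\to\operatorname{Alb}(T)/\Gamma$. Since $X$ is not fibered, $T$ is an abelian threefold.

Dividing by the translations in $\Gamma$, we may assume that $\Gamma$ acts faithfully on $H_1(T,\mathbb Z)$. There are finitely many conjugacy classes of finite subgroups of $\mathrm{GL}_6(\mathbb Z)$. For each of them, the invariant nondegenerate real alternating forms make up finitely many connected open cones. Fix an integral form in each cone.

Since $h^{2,0}(X)=h^1(\O_X)=0$, every invariant real two-form on $T$ has type $(1,1)$. So the invariant K\"ahler classes form one of these cones. Thus $T$ has an invariant polarization of bounded degree. Its norm is an ample Cartier divisor of bounded volume on $\bar X$. This pulls back to a big integral divisor of the same volume on $X$, and Lemma~\ref{big} applies.

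\step{Step 3: the remaining case.}
Rescale $L$ so that $1\leq L^3\leq2$, and take $\varepsilon$ as in Proposition~\ref{codim}. If $G\cap U=\emptyset$, that proposition bounds $L^2\cdot G$, and Lemma~\ref{big} applies.

Otherwise a general member $W$ of the family of $C$ meets $U$. Take $V$ from Proposition~\ref{power}. Each $p_i(V)$ contains $G$, so it equals $G$ or $X$. If some $p_i(V)$ equals $G$, then Lemma~\ref{project} bounds $L^2\cdot G$, and we conclude as before.

If every $p_i(V)$ equals $X$, apply Proposition~\ref{structure}. For $i\neq i'$, the image of $V$ in $X\times X$ contains the closure of the union of the surfaces $W\times W$. This closure has dimension three and lies over $G$. The image is irreducible and dominates $X$, so its dimension is at least four. Hence case (1) holds, and Lemma~\ref{big} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{clemens}]
Infinitely many irreducible curves of bounded degree give a one-parameter family in the Chow variety. The surface it sweeps out is ample, and $X$ is not fibered. Steps 2 and 3 above give a big integral divisor whose volume is bounded in terms of $v$. This volume is at least $N$.
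\end{proof}

\begin{proof}[Proof of Corollary~\ref{fibrations}]
Let $F$ be a very general fiber. Every nonzero effective divisor on $F$ is ample. So $F$ is not fibered, and every birational contraction from $F$ is an isomorphism. Moreover, $F$ has no nontrivial quasi-\'etale cover. Its algebra of holomorphic forms shows that it is not birational to an abelian variety or to a nontrivial product of canonical varieties with trivial canonical divisor. By Theorem~\ref{main}, the ample generator of $\operatorname{Pic}(F)$ has bounded volume.

The same holds on the geometric generic fiber, where the generator is Galois invariant. By Matsusaka's big theorem, a bounded multiple of it is very ample, with a bounded number $h$ of independent sections. The Brauer class obstructing descent of this multiple is killed by $h$. So the generic fiber has an ample divisor of bounded volume.

Take its closure on a small $\Q$-factorialization of $X$, and pass to its ample model $X'$ over $Z$, which exists by \cite{BCHM10}. The map $X\dashrightarrow X'$ is birational and crepant. So $X'\to Z$ is $\epsilon$-lc, has the same $N$, and carries a relatively ample integral divisor of bounded fiber volume. Such $X'$ form a bounded family by \cite[Theorem~1.3]{Zhu26}.
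\end{proof}

\appendix
\section{Seshadri constants in codimension one}
Theorem~\ref{three} needs a lower bound for Seshadri constants at the general point of a divisor. A lower bound outside codimension two is also a step in \cite{Xu26}. We give a direct proof of the form used above.

\begin{prop}\label{codim}
There are $\varepsilon,b>0$, depending only on $d$, with the following property. Let $X$ be a smooth Calabi--Yau variety of dimension $d$ that is neither fibered nor decomposable, and let $L$ be ample with $1\leq L^d\leq2$. Then every prime divisor $G$ with $L^{d-1}\cdot G>b$ contains a point $x$ with $\varepsilon(L;x)>\varepsilon$.
\end{prop}
\begin{proof}
Take $\varepsilon_0\leq1$ rational, $k$ large and divisible, $\ell=\varepsilon_0k$ and $N=\binom{\ell+d}{d}$. By Lemma~\ref{generic}, some $N$-dimensional $\Lambda\subset H^0(kL)$ has a nonzero Wronskian $w\in H^0(kNL)$. Below, $c_1,c_2,c_3$ are positive constants depending only on $d$. Let $x$ be a general point of $G$. Then
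\begin{equation}\label{upper}
\mult_xw\leq\frac{2kN}{L^{d-1}\cdot G}\leq\frac{c_1k^{d+1}}b.
\end{equation}

\step{Step 1: finding a system with small base multiplicities.}
Let $\Lambda_j$ be the space of degree $j$ Taylor terms at $x$ of the sections in $\Lambda$ that vanish there to order at least $j$. Suppose that, for every integer $j\in[\ell/4,\ell/2]$, all forms in $\Lambda_j$ have multiplicity greater than $j/4d$ at some common point of $\mathbb P^{d-1}$. Each of these $\Lambda_j$ then has codimension at least $c_2k^{d-1}$ in the space of all forms of degree $j$.

Let $e_j$ be the corank of the map from $\Lambda$ to $j$-jets at $x$. It is the sum of the codimensions of $\Lambda_0,\dots,\Lambda_j$. So $e_j\geq c_3k^d$ for $j\geq\ell/2$. In a basis adapted to the order of vanishing at $x$, \eqref{order} gives
\[
\mult_xw\geq\sum_{j=0}^\ell e_j\geq c_3\varepsilon_0k^{d+1}/2.
\]
This contradicts \eqref{upper} when $b$ is large.

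Let $Y\to X$ be the blowup of $x$, with exceptional divisor $E$. We have shown that, for some $j\geq\ell/4$, the base ideal of $|kL-jE|$ has order at most $j/4d$ at every point of $E$. Averaging general members gives an effective
\[
\Delta\sim_\Q\lambda L-4dE,\qquad\lambda=4dk/j,
\]
such that $(Y,\Delta)$ is lc near $E$.

\step{Step 2: applying the cone theorem.}
We have $K_Y+\Delta\equiv\lambda L-(3d+1)E$. We claim that
\[
P:=\lambda L-(d+1)E\equiv K_Y+\Delta+2dE
\]
is nef. By \cite[Theorem~1.1]{Fuj11}, the closed cone of curves of $Y$ is generated by three kinds of classes:
\begin{itemize}
\item classes on which $K_Y+\Delta$ is nonnegative;
\item classes coming from the non-lc locus;
\item classes of rational curves $R$ with $-2d\leq(K_Y+\Delta)\cdot R<0$.
\end{itemize}
The divisor $P$ is nonnegative on the first kind, being a convex combination of $K_Y+\Delta$ and $\lambda L$. It is nonnegative on the second, because the non-lc locus misses $E$. For the third kind, $E\cdot R$ is a positive integer, so $P\cdot R\geq0$. Thus $P$ is nef, and
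\[
\varepsilon(L;x)\geq(d+1)/\lambda>\varepsilon_0/16.\qedhere
\]
\end{proof}

\end{document}
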